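\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}

\newcommand{\D}{\mathscr{D}}
\newcommand{\Wh}{\mathscr{W}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spr}{Spr}

\title[The geometric Whittaker model via a simple kernel]{The symmetric monoidal structure of the Geometric Whittaker Model via a simple kernel}
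\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$. Its bi-Whittaker category consists of the $\ell$-adic complexes on $G$ that are equivariant on both sides for a maximal unipotent subgroup, against a non-degenerate multiplicative local system. By a theorem of Roy Choudhury and Deshpande, the anti-involution of Gelfand's trick acts on this category by a functor isomorphic to the identity, and the resulting commutativity isomorphisms form the symmetric monoidal structure found by Bezrukavnikov and Deshpande.

We give a short proof of this theorem. The kernel of the identity functor turns out to be a shifted simple perverse sheaf, so the isomorphism only has to be written down on the open Bruhat cell. The calculation that gives simplicity also reduces the symmetric monoidal axioms, and the comparison, to the choice of one scalar.
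\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. We write $\D(X)$ for the bounded constructible derived category of $\Ql$-sheaves on a $k$-variety $X$, and we trivialize Tate twists. Let $G$ be a connected reductive group over $k$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Put $d=\dim U$. We denote by $\Delta$ the set of simple roots, by $W=N(T)/T$ the Weyl group and by $w_0$ its longest element.

Let $\cL$ be a non-degenerate multiplicative local system on $U$, that is, the pullback along $U\to\prod_{\alpha\in\Delta}U_\alpha$ of an external product of non-trivial multiplicative local systems. The complexes
\[
e=e_{\cL}=\cL[2d],\qquad e_-=e_{U^-}=(\Ql)_{U^-}[2d]
\]
are closed idempotents for convolution with compact supports on $\D(G)$, in the sense of \cite{BoDr}. The \emph{bi-Whittaker category} is the full subcategory $\Wh=e\D(G)e$. It is monoidal with unit $e$. Bezrukavnikov and Deshpande described it in terms of $W$-equivariant complexes on $T$.

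\begin{Theorem}[{\cite[Thm.~1.4]{BD}}]\label{thm:BD}
There is a triangulated monoidal equivalence $\zeta$ from $\Wh$ onto the full monoidal subcategory $\D^\circ_W(T)\subseteq\D_W(T)$ of central sheaves.
\end{Theorem}

Since $T$ is commutative, $\zeta$ transports a symmetric monoidal structure to $\Wh$. For a finite group of Lie type the corresponding commutativity is classically proved by Gelfand's trick \cite[Thm.~8.1.3]{Car}, and Roy Choudhury and Deshpande \cite{RD} carried this trick over to sheaves. There is a unique anti-involution $\Psi$ of $G$ that preserves $T$, $U$ and $\cL$ and acts on $T$ by $w_0$ (see Section~\ref{sec:psi}). The functor $\Psi^*$ preserves $\Wh$ and has a canonical anti-monoidal constraint $\kappa$. So any natural isomorphism $\theta:\Psi^*\to\Id$ on $\Wh$ gives isomorphisms
\begin{equation}\label{eq:beta}
\beta_{\cF,\cG}:\ \cF*\cG\xrightarrow{\theta^{-1}}\Psi^*(\cF*\cG)\xrightarrow{\ \kappa\ }\Psi^*\cG*\Psi^*\cF\xrightarrow{\theta*\theta}\cG*\cF .
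\end{equation}
Our purpose is to reprove the main theorem of \cite{RD}, for all $G$ and all $p$.

\begin{Theorem}[Theorems \ref{thm:theta} and \ref{thm:compare}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] There is a natural isomorphism $\theta:\Psi^*\to\Id$ of endofunctors of $\Wh$.
\item[(ii)] For this $\theta$, the isomorphisms \eqref{eq:beta} make $\Wh$ a symmetric monoidal category.
\item[(iii)] This symmetric monoidal structure is the one transported by $\zeta$.
\end{enumerate}
\end{Theorem}

Two things have to be done beyond the classical argument. The first is to construct $\theta$ on complexes that meet several Bruhat cells. In \cite{RD} this is approached by Beilinson's gluing, along functions constructed on unions of Schubert varieties. We work instead with a single object. The projector $\cF\mapsto e*\cF*e$ is an integral transform whose kernel is a complex $K$ on $G\times G$.

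\begin{Theorem}[Theorem \ref{thm:simple}]
The kernel $K$ is a shift of a simple perverse sheaf.
\end{Theorem}

The kernels $K$ and $(\Psi\times\id)^*K$ visibly agree over the open cell. They are therefore isomorphic, and this gives $\theta$.

The second task is to prove the hexagon axioms and (iii). For this, \cite{RD} uses the Mellin transform and the structure of central sheaves. We use only the monoidal functor $R:\Wh\to\D(T)$ underlying $\zeta$, which is averaging over $U^-$ followed by restriction to $T$. It is faithful, and the kernel of the bifunctor $R(\cF)*R(\cG)$ satisfies the following.

\begin{prop}[Lemma \ref{lem:RK}]
Every endomorphism of $R(K)*R(K)$ is a scalar.
\end{prop}

It follows that $R(\beta)$ is a constant multiple of the symmetry of $\D(T)$, and rescaling $\theta$ makes the constant $1$. Both displayed statements come from one Mackey-type calculation, Proposition~\ref{prop:bessel}, applied to $G$ and to $G\times G$. Apart from the structure theory of reductive groups, we need only the standard facts on perverse sheaves listed in \S\ref{ss:prelim}. Parts (i) and (ii) do not use Theorem~\ref{thm:BD}, and part (iii) uses only the definition of $\zeta$. No result of \cite{RD} is used.

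Several ingredients are due to others. The functor $R$ and Lemma~\ref{lem:support} come from \cite{BD}. The cleanness argument in Proposition~\ref{prop:phi} is that of \cite{BBM}. Splitting off the identity functor by means of the Springer sheaf is an idea of \cite{MV}, also used in \cite{BBM}. The complexes of \S\ref{ss:bessel} are sheaf versions of the Bessel functions of principal series; see \cite{CGZ}. For $D$-modules, the symmetric monoidal structure is constructed in \cite{BZG}, and Li \cite{Li} proves that the Bessel system of a regular infinitesimal character is simple and is a minimal extension from the open cell. Extending an identity between Kloosterman integrals from an open set by perversity goes back to \cite{Ngo}. Finally, obtaining a commutativity constraint from an anti-involution and testing it with a faithful functor is modelled on the geometric Satake equivalence, as in \cite{Zhu}.

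\section{Whittaker averaging and Bessel sheaves}

\subsection{Complexes with parameters}\label{ss:prelim}
Fix a non-trivial character $\psi$ of $\mathbb F_p$, and write $\cL_\psi(h)$ for the pullback of the Artin--Schreier sheaf along a function $h$. The multiplicative local systems on $\Ga$ are the $\cL_\psi(cx)$ with $c\in k$. Hence there is a unique pinning $x_\alpha:\Ga\to U_\alpha$, $\alpha\in\Delta$, such that $\cL\cong\cL_\psi(\phi)$. Here $\phi:U\to\Ga$ is the homomorphism that sends each $x_\alpha(c)$ to $c$ and kills the other root subgroups. The pinned group and $\phi$ are defined over $\mathbb F_p$. We call a complex \emph{pure} if it is isomorphic to the base change of a pure complex on the $\mathbb F_p$-form of the variety.

We use the following facts from \cite{BBD}.
\begin{enumerate}
\item[(P1)] Let $a$ be an affine morphism such that $a_!C\to a_*C$ is an isomorphism. If $C$ is perverse, so is $a_!C$. If $C$ is pure and $a$ is defined over $\mathbb F_p$, then $a_!C$ is pure (4.1.1, 4.1.2, 5.1.14).
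\item[(P2)] Proper direct images preserve purity. A pure complex is \emph{semisimple}, meaning a direct sum of shifted simple perverse sheaves (5.1.14, 5.3.8, 5.4.5). Semisimplicity passes from $\overline{\mathbb F}_p$ to $k$, and to direct summands.
\item[(P3)] For a projection $q:V\times Y\to Y$ with $V$ smooth and connected, $q^*[\dim V]$ is $t$-exact and preserves simple perverse sheaves (4.2.5, 4.2.6).
\item[(P4)] A simple perverse sheaf is the middle extension of its restriction to any open set meeting its support (4.3.1).
\end{enumerate}

We regard an object of $\D(G\times X)$ as a complex on $G$ with parameters in the variety $X$, and we embed $\D(T\times X)$ in $\D(G\times X)$. Convolution in the group variable gives functors
\[
*:\D(G\times X)\times\D(G\times Y)\to\D(G\times X\times Y).
\]
Put $\Wh_X=e\D(G\times X)e$, so that $\Wh=\Wh_{\mathrm{pt}}$. When two factors of a convolution are exchanged, their parameter spaces are exchanged too. With this convention we have the constraint $\kappa$ for complexes on $G$, and the symmetry $\sigma:C*C'\to C'*C$ for complexes on $T$.

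For $\cF\in\D(G\times X)$ and $Q\in\D(X\times X')$, define the \emph{change of parameters}
\[
\cF\diamond Q=p_{13!}(p_{12}^*\cF\otimes p_{23}^*Q)\in\D(G\times X').
\]
This is the usual associative composition of kernels. If $g$ is a map in the group variable, such as $\Psi$ or $T\hookrightarrow G$, then base change and the projection formula give
\begin{equation}\label{eq:param}
g^*(\cF\diamond Q)\cong(g^*\cF)\diamond Q,\qquad
(\cF\diamond Q)*(\cG\diamond Q')\cong(\cF*\cG)\diamond(Q\boxtimes Q').
\end{equation}
Consider a natural transformation $\eta$ between composites of these operations, given for all parameter spaces. We say that $\eta$ is \emph{compatible with parameters} if \eqref{eq:param} identifies $\eta_{\cF\diamond Q}$ with $\eta_{\cF}\diamond Q$, and similarly when there are several arguments. This property is stable under composition, inversion, and applying the operations above. It holds for maps induced by morphisms of fixed complexes. It also holds for the canonical base change and K\"unneth isomorphisms in the group variables, since $\diamond$ involves only the other variables. In particular it holds for associativity constraints, for $\kappa$ and for $\sigma$.

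Let $a:U\times G\times X\to G\times X$ be left translation. A complex $\cH$ is \emph{left $(U,\cL)$-equivariant} if $a^*\cH\cong\cL\boxtimes\cH$. Equivalently, the canonical map $\delta_1\to e$ induces an isomorphism $\cH\to e*\cH$. Pullback along a projection with fibre $U$ is fully faithful. So for such $\cH$ and arbitrary $\cH'$, adjunction gives
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(e*\cH',\cH)&=\Hom(\cH',\cH),\\
\Hom\bigl(\cH,a_*(\cL\boxtimes\cH')\bigr)&=\Hom(\cH,\cH').
\end{aligned}
\end{equation}
The same holds for right translations, and for $U^-$ and $e_-$.

\subsection{Passing between the group and the torus}

\begin{lemma}\label{lem:support}
A complex on $G\times X$ that is left $U^-$-equivariant and right $(U,\cL)$-equivariant has zero stalks outside $U^-TU\times X$. The same holds with the sides exchanged and $UTU^-$ in place of $U^-TU$.
\end{lemma}

\begin{proof}
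A point outside $U^-TU$ has the form $g=vnu$, with $v\in U^-$, $u\in U$, and $n\in N(T)$ lifting some $w\neq1$. Choose $\alpha\in\Delta$ with $w\alpha<0$ and put $H=u^{-1}U_\alpha u$. Then $gH\subseteq U^-g$, and $\cL|_H$ is non-trivial. Along $gH\times\{x\}$ the complex is constant by the left equivariance. By the right equivariance it is $\cL|_H$ tensored with the stalk at $(g,x)$. So this stalk is zero. The second statement follows by inversion.
\end{proof}

Put $M=e_-*e$, and let $j$ be the affine open embedding of $U^-\times T\times U\times X$ in $G\times X$. As $T$ normalizes $U^-$, convolution with $e_-$ commutes with convolution with any $C\in\D(T\times X)$. Thus
\begin{equation}\label{eq:clean}
C*M\cong j_!(\Ql\boxtimes C\boxtimes\cL)[4d]\cong j_*(\Ql\boxtimes C\boxtimes\cL)[4d].
\end{equation}
The second isomorphism holds by Lemma~\ref{lem:support}, because $j_*$ preserves equivariance by smooth base change. The lemma also shows that $C\mapsto C*M$ is an equivalence
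\[
\D(T\times X)\xrightarrow{\ \sim\ }e_-\D(G\times X)e,
\]
whose inverse is restriction to $T\times X$ shifted by $[-4d]$.

\begin{defn}
Define $R:\Wh_X\to\D(T\times X)$ and $\Phi:\D(T\times X)\to\Wh_X$ by
\[
R(\cF)=(e_-*\cF)|_{T\times X}[-4d],\qquad \Phi(C)=e*C*M[-2d].
\]
\end{defn}

There is a unique isomorphism
\begin{equation}\label{eq:rho}
R(\cF)*M\cong e_-*\cF\cong M*\cF
\end{equation}
that restricts to the tautological one on $T\times X$. It is compatible with parameters, since this can be checked after the faithful restriction to $T\times X$.

\begin{prop}\label{prop:phi}
The functor $\Phi$ is right adjoint to $R$. Its shift $\Phi[-d]$ is $t$-exact for the perverse $t$-structures and preserves purity.
\end{prop}

\begin{proof}
Put $Y=G\times X$ and $\cH=C*M$, so that $\Phi(C)=a_!(\cL\boxtimes\cH)$. We first show that
\begin{equation}\label{eq:bbm}
a_!(\cL\boxtimes\cH)\xrightarrow{\ \sim\ }a_*(\cL\boxtimes\cH).
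\end{equation}
We repeat the argument of \cite{BBM}, to make clear that no restriction on $p$ is needed. The map $a$ is the open embedding $U\times Y\hookrightarrow G\times^{B^-}Y$ followed by the proper action map. So it suffices to show that the $*$-extension of $\cL\boxtimes\cH$ along this embedding has zero stalks on the boundary. This can be checked after the smooth pullback to $G\times Y$. There we are extending from $UTU^-\times Y$ the pullback of $\cL\boxtimes\cH$ along $(utv,y)\mapsto(u,tvy)$. Since $\cH$ is left $U^-$-equivariant, this is also the pullback along $(utv,y)\mapsto(u,ty)$. For translations of the first factor $G$, it is therefore left $(U,\cL)$-equivariant and right $U^-$-equivariant. So is its $*$-extension, and Lemma~\ref{lem:support} with parameter space $Y$ proves \eqref{eq:bbm}.

The statements on perversity and purity now follow from (P1), applied to \eqref{eq:clean} and then to \eqref{eq:bbm}. For $\cF\in\Wh_X$, the formulas \eqref{eq:rho}, \eqref{eq:adj} and \eqref{eq:bbm} give
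\[
\Hom(R\cF,C)=\Hom(e_-*\cF,\cH)=\Hom(\cF,\cH)=\Hom(\cF,\Phi C).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:springer}
The identity functor of $\Wh_X$ is a direct summand of $\Phi R$. In particular $R$ is faithful.
\end{prop}

\begin{proof}
By \eqref{eq:rho} we have $\Phi R(\cF)\cong(e*e_-*e)[-2d]*\cF$. So it suffices to show that $e$ is a direct summand of $e*e_-*e[-2d]$.

Let $\widetilde{\mathcal U}=\{(gB^-,v):v\in gU^-g^{-1}\}$, a smooth variety of dimension $2d$. Let $\Spr$ be the direct image of $\Ql[2d]$ under the proper projection $\widetilde{\mathcal U}\to G$. The Bruhat decomposition gives $\dim\widetilde{\mathcal U}\times_G\widetilde{\mathcal U}=2d$, so this map is semismall. By (P2), $\Spr$ is then a semisimple perverse sheaf. Its stalk at $1$ has non-zero cohomology $H^{2d}(G/B^-)$ in degree $0$, so $\delta_1$ is one of its summands. Hence $e$ is a summand of $\Spr*e$.

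Now $\Spr*e$ is the direct image of a complex on $G/B^-\times G$ whose restriction to $\{gB^-\}\times G$ is $\delta_g*e_-*\delta_{g^{-1}}*e$. By Lemma~\ref{lem:support} this restriction vanishes unless $g\in UB^-$. So $\Spr*e$ is the $!$-direct image of $\cL_\psi(\phi(u'))[4d]$ along
\[
U\times U^-\times U\to G,\qquad(u,v,u')\mapsto uvu^{-1}u'.
\]
Substituting $u'=uu''$ gives $\Spr*e\cong e*e_-*e[-2d]$.
\end{proof}

\subsection{Endomorphisms of Bessel sheaves}\label{ss:bessel}
Let $f:T\to S$ be a homomorphism of tori with graph $\Gamma_f\subseteq T\times S$. Let $P=(\Ql)_{\Gamma_f}[\dim T]$, a simple perverse sheaf. We call $J_f=\Phi(P)\in\Wh_S$ the \emph{Bessel sheaf} of $f$. Up to shift, it is the $!$-direct image of $\cL_\psi(\phi(u)+\phi(u'))$ along
\begin{equation}\label{eq:bessel}
U\times T\times U^-\times U\to G\times S,\qquad(u,t,v,u')\mapsto(utvu',f(t)).
\end{equation}

\begin{prop}\label{prop:bessel}
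Suppose that $f\circ w\neq f$ for all $w\neq1$ in $W$. Then every endomorphism of $J_f$ is a scalar.
\end{prop}

\begin{proof}
For $C\in{}^p\D^{\geq1}(T\times S)$, Proposition~\ref{prop:phi} gives $\Hom(R\Phi P,C)=\Hom(\Phi P,\Phi C)=0$. So $R\Phi P$ lies in ${}^p\D^{\leq0}$, and
\[
\End(J_f)=\Hom(R\Phi P,P)=\Hom({}^pH^0(R\Phi P),P).
\]
It suffices to show that $P$ occurs at most once as a composition factor of ${}^pH^0(R\Phi P)$.

Let $e_w$ be the restriction of $e$ to $B^-wB^-$, extended by zero. Then $e$ is an iterated extension of the $e_w$. Since $R\Phi(P)*M\cong e_-*e*P*M[-2d]$, the complex $R\Phi P$ is an iterated extension of the complexes $P_w$ defined by
\[
P_w*M\cong e_-*e_w*P*M[-2d]\qquad(w\in W).
\]
As $U\cap B^-=\{1\}$, we have $e_1=\delta_1[2d]$ and $P_1\cong P$. It remains to show that, for $w\neq1$, no ${}^pH^i(P_w)$ has $P$ as a composition factor.

Multiplication identifies $B^-wB^-$ with $U'\times Tw\times U^-$, for a subgroup $U'\subseteq U^-$. Let $E_w$ be the $!$-direct image of $e_w$ to the coset $Tw\subseteq N(T)$. Absorbing the two unipotent factors by a change of variables gives
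\[
e_-*e_w*e_-\cong e_-*E_w*e_-.
\]
Put $f_w=f\circ w^{-1}$, and let ${}^wP$ be the perverse constant sheaf on $\Gamma_{f_w}$. For $n\in Tw$ we have $nt=w(t)n$, so $E_w*P\cong{}^wP*E_w$. Using $P*M\cong e_-*P*M$, we obtain
\[
P_w*M\cong{}^wP*e_-*E_w*M[-2d]\cong{}^wP*C_w*M,
\]
where $C_w\in\D(T)$ is defined by $C_w*M\cong e_-*E_w*M[-2d]$. Base change now gives
\[
P_w\cong{}^wP*C_w\cong q_w^*(f_{w!}C_w)[\dim T],\qquad q_w(t,s)=f_w(t)s^{-1}.
\]
The homomorphism $q_w:T\times S\to S$ is isomorphic to a projection and has kernel $\Gamma_{f_w}$. By (P3), the support of any composition factor of any ${}^pH^i(P_w)$ is a union of cosets of $\Gamma_{f_w}$. The support $\Gamma_f$ of $P$ is such a union only if $f_w=f$, that is, only if $w=1$.
\end{proof}

\section{The anti-involution on the open cell}\label{sec:psi}

Put $\alpha^*=-w_0\alpha$. The map $-w_0$ is an automorphism of the based root datum. By the isomorphism theorem for pinned groups \cite[Prop.~1.5.5]{Con}, there is a unique automorphism of $G$ with $t\mapsto w_0(t)^{-1}$ and $x_\alpha(c)\mapsto x_{\alpha^*}(-c)$. Composing with inversion gives the unique anti-automorphism $\Psi$ with
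\[
\Psi(t)=w_0(t),\qquad\Psi(x_\alpha(c))=x_{\alpha^*}(c)\qquad(t\in T,\ \alpha\in\Delta).
\]
Its square fixes $T$ and the pinning, so it is the identity. Also $\Psi(U_\alpha)=U_{\alpha^*}$ for every root $\alpha$, and $\phi\circ\Psi=\phi$. Since $\cL$ determines the pinning, $\Psi$ is the anti-involution described in the introduction. We have $\Psi^*e\cong e$, so $\Psi^*$ preserves each $\Wh_X$.

Every element of the open cell $\Omega=Bw_0B$ is uniquely of the form $g=unu'$, with $u,u'\in U$ and $n\in Tw_0$. Define morphisms on $\Omega$ by
\[
\nu(g)=n,\qquad h(g)=\phi(u)+\phi(u').
\]

\begin{lemma}\label{lem:cell}
The map $\Psi$ preserves $\Omega$, and $\nu\circ\Psi=\nu$ and $h\circ\Psi=h$.
\end{lemma}

\begin{proof}
Since $\Psi(unu')=\Psi(u')\Psi(n)\Psi(u)$, it suffices to show that $\Psi$ fixes $Tw_0$ pointwise. For $\alpha\in\Delta$, let $n_\alpha$ be the unique element of $N(T)\cap U_{-\alpha}x_\alpha(1)U_{-\alpha}$. This is the standard lift of $s_\alpha$, and uniqueness gives $\Psi(n_\alpha)=n_{\alpha^*}$. The product $n_0=n_{\alpha_1}\cdots n_{\alpha_d}$ is the same for all reduced expressions $w_0=s_{\alpha_1}\cdots s_{\alpha_d}$ \cite[9.3.2--9.3.3]{Sp}. The word $s_{\alpha_d^*}\cdots s_{\alpha_1^*}$ is another reduced expression for $w_0$, so $\Psi(n_0)=n_0$. Hence $\Psi(tn_0)=n_0w_0(t)=tn_0$ for all $t\in T$.
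\end{proof}

\section{Construction of the natural isomorphism using the kernel of the identity functor}

Let $I$ be the constant sheaf on the diagonal of $G\times G$. We regard the second factor as the parameter space and put
\[
K=e*I*e\in\Wh_G.
\]
Explicitly, $K$ is the $!$-direct image of $\cL_\psi(\phi(u)+\phi(u'))[4d]$ along
\begin{equation}\label{eq:K}
U\times G\times U\to G\times G,\qquad(u,x,u')\mapsto(uxu',x).
\end{equation}
Every $\cF\in\Wh_X$ is obtained from $K$ by a change of parameters. Indeed, there is a natural isomorphism
\begin{equation}\label{eq:universal}
K\diamond\cF\cong e*(I\diamond\cF)*e\cong e*\cF*e\cong\cF,
\end{equation}
and it is compatible with parameters.

\begin{lemma}\label{lem:RK}
The complex $R(K)$ on $T\times G$ is pure. Every endomorphism of $R(K)$ is a scalar, and so is every endomorphism of the complex $R(K)*R(K)$ on $T\times G\times G$.
\end{lemma}

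\begin{proof}
Up to shift, $R(K)$ is the $!$-direct image of $\cL_\psi(\phi(u)+\phi(u'))$ along the projection to $(t,x)$ from
\[
\{(v,u,x,u',t)\in U^-\times U\times G\times U\times T:\ vuxu'=t\}.
\]
The equation can be written $x^{-1}=u't^{-1}vu$. Comparing with \eqref{eq:bessel}, we see that $R(K)$ is a shift of the pullback of $J_{\id_T}$ along the isomorphism $(t,x)\mapsto(x^{-1},t^{-1})$. This Bessel sheaf is pure by Proposition~\ref{prop:phi}.

Next consider the group $G\times G$, with the non-degenerate local system $\cL\boxtimes\cL$, and the multiplication map $m:T\times T\to T$. By the K\"unneth formula and the same calculation, $R(K)*R(K)$ is a shift of the pullback of its Bessel sheaf $J_m$ along the isomorphism $(t,x_1,x_2)\mapsto(x_1^{-1},x_2^{-1},t^{-1})$.

Since $W$ acts faithfully on $T$, the map $\id_T$ has trivial stabilizer in $W$, and $m$ has trivial stabilizer in $W\times W$. So Proposition~\ref{prop:bessel} applies to both.
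\end{proof}

\begin{Theorem}\label{thm:simple}
The complex $K$ is a shift of a simple perverse sheaf, and $\Psi^*K\cong K$, where $\Psi$ acts on the first variable.
\end{Theorem}

\begin{proof}
Over $\Omega\times\Omega$, the map \eqref{eq:K} is an isomorphism onto the closed subvariety
\[
Z=\{(g,x)\in\Omega\times\Omega:\ \nu(g)=\nu(x)\}.
\]
Therefore $K|_{\Omega\times\Omega}$ is the extension by zero of the complex $\cL_\psi(h(g)-h(x))[4d]$ on $Z$. This is non-zero, and by Lemma~\ref{lem:cell} it is isomorphic to its pullback by $\Psi$.

By Proposition~\ref{prop:springer}, $K$ is a direct summand of $\Phi R(K)$. The latter is pure by Lemma~\ref{lem:RK} and Proposition~\ref{prop:phi}, so $K$ is semisimple by (P2). Since $R$ is faithful, $\End(K)$ embeds in $\End(R(K))$, which consists of scalars. So $K$ has exactly one simple summand. The same is then true of $\Psi^*K$. The two have isomorphic non-zero restrictions to $\Omega\times\Omega$, so they are isomorphic by (P4).
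\end{proof}

\begin{Theorem}\label{thm:theta}
There are natural isomorphisms $\theta:\Psi^*\to\Id$ on the categories $\Wh_X$ that are compatible with parameters.
\end{Theorem}

\begin{proof}
Choose an isomorphism $\vartheta:\Psi^*K\to K$. For $\cF\in\Wh_X$, use \eqref{eq:universal} and \eqref{eq:param} to define
\[
\theta_{\cF}:\ \Psi^*\cF\cong\Psi^*(K\diamond\cF)\cong(\Psi^*K)\diamond\cF\xrightarrow{\ \vartheta\diamond\cF\ }K\diamond\cF\cong\cF.
\]
Each step is natural in $\cF$ and commutes with shifts. Each step is compatible with parameters; for $\vartheta\diamond\cF$ this is the naturality in the first argument of the associativity of $\diamond$.
\end{proof}

Taking $X$ to be a point proves Theorem~\ref{thm:main}(i). We are still free to multiply $\vartheta$, and hence $\theta$, by a non-zero scalar.

\section{Comparison of the Symmetric Monoidal Structures}

For $\cF\in\Wh_X$ and $\cG\in\Wh_Y$, three applications of \eqref{eq:rho} give
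\[
R(\cF)*R(\cG)*M\cong R(\cF)*M*\cG\cong M*\cF*\cG\cong R(\cF*\cG)*M.
\]
Restricting to the torus, we obtain an isomorphism
\[
\mu_{\cF,\cG}:R(\cF)*R(\cG)\to R(\cF*\cG)
\]
that is compatible with parameters. Similarly $M*e\cong M$ gives $R(e)\cong\delta_1$. These make $R:\Wh\to\D(T)$ a monoidal functor, because after applying the equivalence $C\mapsto C*M$ the axioms become those of the right action of $\Wh$ on $e_-\D(G)e$.

This is also how $\zeta$ is constructed in \cite{BD}. There $e_-\D(G)e$ is identified with $\D(T)$, and $\cF\in\Wh$ acts on the right as convolution with $R(\cF)$. The object $\zeta(\cF)$ is $R(\cF)$ equipped with a $W$-equivariant structure, and the monoidal constraint comes from the associativity of the action. All we need is that \emph{the composite of $\zeta$ with the forgetful functor to $\D(T)$ is the monoidal functor $(R,\mu)$}.

\begin{Theorem}\label{thm:compare}
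After multiplying $\theta$ by a non-zero scalar, the isomorphisms \eqref{eq:beta} satisfy
\begin{equation}\label{eq:key}
R(\beta_{\cF,\cG})\circ\mu_{\cF,\cG}=\mu_{\cG,\cF}\circ\sigma_{R\cF,R\cG}\qquad(\cF,\cG\in\Wh).
\end{equation}
They then form a symmetric monoidal structure on $\Wh$, equal to the one transported by $\zeta$.
\end{Theorem}

\begin{proof}
Define $\beta_{\cF,\cG}$ by \eqref{eq:beta} for all $\cF\in\Wh_X$ and $\cG\in\Wh_Y$, using the isomorphisms $\theta$ on $\Wh_X$, $\Wh_Y$ and $\Wh_{X\times Y}$. Consider the natural automorphism
\[
\gamma_{\cF,\cG}=\sigma_{R\cF,R\cG}^{-1}\circ\mu_{\cG,\cF}^{-1}\circ R(\beta_{\cF,\cG})\circ\mu_{\cF,\cG}
\]
of $R(\cF)*R(\cG)$. It is compatible with parameters, because $\theta$, $\kappa$, $\mu$ and $\sigma$ are. By Lemma~\ref{lem:RK}, $\gamma_{K,K}$ is a scalar $\lambda\neq0$. For $\cF,\cG\in\Wh$, naturality and \eqref{eq:universal} identify $\gamma_{\cF,\cG}$ with
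\[
\gamma_{K\diamond\cF,\,K\diamond\cG}=\gamma_{K,K}\diamond(\cF\boxtimes\cG)=\lambda\cdot\id.
\]
Formula \eqref{eq:beta} contains $\theta$ twice and $\theta^{-1}$ once. So replacing $\theta$ by $\lambda^{-1}\theta$ multiplies $\beta$ and $\gamma$ by $\lambda^{-1}$, which gives \eqref{eq:key}.

By \eqref{eq:key}, the monoidal functor $R$ carries the hexagon diagrams for $\beta$, and the equation $\beta_{\cG,\cF}\beta_{\cF,\cG}=\id$, to the corresponding diagrams and equation for $\sigma$. These hold in $\D(T)$, and $R$ is faithful by Proposition~\ref{prop:springer}. So they hold in $\Wh$, which proves Theorem~\ref{thm:main}(ii).

Finally, let $\beta'$ be the symmetry transported by $\zeta$. The symmetry of $\D_W(T)$ lifts $\sigma$, so $\beta'$ also satisfies \eqref{eq:key}. Thus $R(\beta)=R(\beta')$, and $\beta=\beta'$ by faithfulness. This proves Theorem~\ref{thm:main}(iii).
\end{proof}

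\begin{rmk}
We have normalized $\theta$ by \eqref{eq:key}. In \cite{RD} it is instead assembled cell by cell from the identity maps of the stalks at $\Psi$-fixed points of $N(T)$. The following example, which is not needed above, shows that signs must be inserted in that recipe. The statement of Theorem~\ref{thm:main} is unaffected.

Let $G=SL_2$, so that $\Psi$ exchanges the two diagonal entries. Let $\cF=\Phi(\Ql)$, the $!$-direct image of $\cL\boxtimes\Ql\boxtimes\cL[4]$ under multiplication $U\times B^-\times U\to G$. It is pure and perverse. Its restriction to $B$ is supported on the curve $\pm U$ and lies in degree $-2$. So $\cF$ has no summand supported on $B$, and it is the middle extension of $\cF|_\Omega$.

The involution $(u,b,u')\mapsto(u',\Psi(b),u)$ gives an isomorphism $\tau:\Psi^*\cF\to\cF$. The stalk of $\cF$ at $1$ is $H^2_c(\mathbb A^1,\Ql)$, where $\tau$ acts by $+1$. The stalk at the antidiagonal matrix with lower left entry $c$ is $H^1_c\bigl(\Gm,\cL_\psi(-(t+t^{-1})/c)\bigr)$, where $\tau$ acts through $t\mapsto t^{-1}$. The invariants are $H^1_c(\mathbb A^1,\cL_\psi(-y/c))=0$, so this action is $-1$. Hence an isomorphism $\Psi^*\cF\to\cF$ that is the identity on the antidiagonal stalks equals $-\tau$, and it acts by $-1$ on the stalk at $1$.
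\end{rmk}

\end{document}
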